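\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\NR}[1]{N^1(#1)_{\mathbb{R}}}
\newcommand{\NQ}[1]{N^1(#1)_{\mathbb{Q}}}
\newcommand{\PicQ}[1]{\Pic(#1)_{\mathbb{Q}}}
\def\CC{\mathbb{C}}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Mori dream spaces without Mori dream hypersurfaces}
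\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We show that a Mori dream space need not contain any Mori dream hypersurface. For
 every $n\ge 4$ and over every algebraically closed field, we construct a smooth
 projective toric $n$-fold, Fano if $n\ge 5$, in which no ample divisor is a Mori dream
 space, whatever its degree or its equation. Over $\CC$, we prove the same for smooth
 ample divisors in every Fano fourfold of Picard number at least $11$. For every $n\ge 3$
 we also find a smooth Mori dream space of dimension $n$ which has no Mori dream
 hypersurface at all, ample or not. In dimension three, one can take a very general
 hypersurface of large degree in $\PP^2\times\PP^2$.
\end{abstract}

\maketitle

\section*{Introduction}

This paper gives a negative answer to the existence problem for Mori dream hypersurfaces.

A normal $\QQ$-factorial projective variety $X$ is a \emph{Mori dream space} if
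$\PicQ{X}=\NQ{X}$ and its Cox ring is finitely generated \cite{HK}. Toric varieties and
complex log Fano varieties \cite{BCHM} are the basic examples, and one would like to
obtain more by passing to hypersurfaces. The relevant notion was introduced by Jow.

\begin{definition}[{\cite[Definition~1]{Jow}}] \label{d:1}
 A hypersurface $Y$ in a Mori dream space $X$ is a \emph{Mori dream hypersurface} if
 \begin{enumerate}[(i)]
  \item $Y$ is itself a Mori dream space;
  \item restriction is an isomorphism $\NR{X}\to\NR{Y}$;
  \item the Mori chamber decomposition of $X$ refines that of $Y$.
 \end{enumerate}
\end{definition}

Suppose that $X$ is smooth of dimension $\ge 4$. Jow proved that every smooth ample
divisor is a Mori dream hypersurface if the unstable locus in the spectrum of the Cox
ring of $X$ has codimension $\ge 3$. Related criteria are due to Hausen \cite{Hau} and to
Artebani and Laface \cite{AL}. Ottem \cite{Ott} showed that some hypothesis is needed: a
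very general hypersurface of bidegree $(d,e)$ in $\PP^1\times\PP^n$ is not a Mori dream
space if $d>n$ and $e\ge 2$. Further positive and negative results outside the range of
Jow's theorem can be found in \cite{HLU}, \cite{DL} and \cite{ALU}.

To our knowledge, all the negative results so far concern either particular linear
systems or sufficiently general equations. They leave open the possibility that every
Mori dream space has a well chosen ample divisor which is again a Mori dream space. This
is what happens in Ottem's example, and in every bidegree: for $n\ge 3$ and general forms
$f,g$ of degree $e$, the hypersurface $x_0^df(y)+x_1^dg(y)=0$ is smooth, with Cox ring
$\CC[x,y,z]/(zx_0^d+g,\,zx_1^d-f)$.

We will show that even this weak form of the Lefschetz principle is false, by finding
obstructions which apply to all equations at once. We begin with their consequences.
The ground field is $\CC$ unless another is mentioned, and $\rho$ denotes the Picard
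number.

\begin{corollary} \label{c:toric}
 Let $n\ge 4$. Over any algebraically closed field there is a smooth projective toric
 variety $X$ of dimension $n$ such that no ample divisor $Y\subset X$ is a Mori dream
 space. If $n\ge 5$, then $X$ can be chosen to be Fano.
\end{corollary}

\begin{corollary} \label{c:product}
 No smooth ample divisor of $X$ is a Mori dream space in either of the following cases:
 \begin{enumerate}[\upshape (a)]
  \item $X=S\times B$, where $B$ is a smooth Mori dream space of dimension $\ge 2$, and
   $S$ is a smooth projective surface with $\rho(S)\ge 6$ which is del Pezzo or toric;
  \item $X$ is a smooth Fano fourfold with $\rho(X)\ge 11$.
 \end{enumerate}
\end{corollary}

For instance, $X$ can be the product of a cubic surface with $\PP^2$. The varieties in
Corollary~\ref{c:toric} still contain non-ample divisors which are Mori dream spaces,
namely the invariant ones. Outside the toric world these can disappear too.

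\begin{corollary} \label{c:none}
 For every $n\ge 3$ there is a smooth Mori dream space $X$ of dimension $n$ which has no
 Mori dream hypersurface. If $n\not\equiv 1\pmod 3$, then $X$ can be chosen so that no
 prime divisor of $X$ is the image of a Mori dream space under a generically finite
 morphism.
\end{corollary}

Each corollary comes from a theorem about the generic fiber of a hypersurface under a
fibration of $X$. We write $\Eff(Y)\subset\NR{Y}$ for the cone spanned by the effective
divisors on $Y$, without taking the closure. It is finitely generated when $Y$ is a Mori
dream space.

For the first theorem, let $S$ be a smooth projective toric surface with torus
$T\cong\mathbb{G}_m^2$. Two line bundles $A_1,A_2$ on a variety $B$ define a principal
$T$-bundle $P\to B$, and hence a bundle $S(A_1,A_2):=P\times^TS$ over $B$ with fiber $S$.
It is a toric variety if $B$ is.

\begin{theorem} \label{t:toric}
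 Let $B$ be a smooth projective variety of dimension $\ge 2$ over an algebraically closed
 field, and assume that $B$ is toric if the characteristic is positive. Suppose that
 $\rho(S)\ge 3$, and that
 \begin{equation} \label{e:*}
  \text{$A_1$ and $A_2$ span a plane in $\NQ{B}$ containing no ample class.} \tag{$\ast$}
 \end{equation}
 Then for every normal\/ $\QQ$-factorial ample divisor $Y\subset S(A_1,A_2)$, the cone
 $\Eff(Y)$ is not finitely generated.
\end{theorem}

Finite generation would force the family of curves $Y\to B$ to have many reducible
members in codimension one. We show in Section~\ref{s:toric} that the intersection
numbers of the ambient variety forbid this. The reason is that five vertices of a convex
polygon never lie on two lines.

For a product $S\times B$ reducible members do occur. However, each divisor in $Y$ which
they produce uses up a definite share of the singular points of all the fibers. This leads
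to the following bound, proved in Section~\ref{s:product}.

\begin{theorem} \label{t:product}
 Let $S$ and $B$ be smooth projective varieties with $H^1(S,\OO_S)=H^1(B,\OO_B)=0$,
 $\dim S=2$ and $\dim B\ge 2$. Let $Y\subset S\times B$ be a smooth ample divisor, and let
 $C$ be the restriction of its class to $S$. Let $\Delta_1,\ldots,\Delta_s$ be the prime
 divisors of $B$ which are dominated by more than one prime divisor of\/ $Y$, say by
 $r_1,\ldots,r_s$ of them.
 \begin{enumerate}[\upshape (a)]
  \item We have $(r_1+\cdots+r_s)\,C^2\le 6C^2+4K_S\cdot C+2c_2(S)$.
  \item If\/ $\Eff(Y)$ is finitely generated, then $\sum_{j}(r_j-1)\ge\rho(S)-1$.
 \end{enumerate}
\end{theorem}

The last obstruction lies in the Chow group of zero-cycles, and it is insensitive to the
singularities and the positivity of the hypersurface. It is the subject of
Section~\ref{s:chow}.

\begin{theorem} \label{t:chow}
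 Let $F\subset\PP^2\times\PP^2$ be a very general hypersurface of bidegree $(d,d)$ with
 $d\gg 0$, and let $B$ be a smooth projective variety, possibly a point. Then no prime
 divisor of $F\times B$ which dominates $B$ is the image of a Mori dream space under a
 generically finite morphism.
\end{theorem}

\begin{remark}
 The threefold $F$ is a Mori dream space by \cite[Corollary~2]{Jow}. So one of the
 simplest varieties produced by Jow's theorem contains no Mori dream surface. In
 particular, a Mori dream space need not have a complete flag of Mori dream subvarieties.
\end{remark}

The bound $\rho(S)\ge 3$ in Theorem~\ref{t:toric} is optimal, as the next proposition
shows. Note that the line bundles in part~(a) satisfy \eqref{e:*}.

\begin{proposition} \label{p:sharp}
 Let $S$ be a smooth projective toric surface with $\rho(S)\le 2$. Each of the following
 varieties has a smooth ample divisor which is a Mori dream space:
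 \begin{enumerate}[\upshape (a)]
  \item $S(\OO(1,0,0),\OO(0,1,0))$ over $B=\PP^m\times\PP^m\times\PP^m$, for $m\gg 0$;
  \item $S\times\PP^m$, for $m\ge 2$.
 \end{enumerate}
\end{proposition}

\begin{remark}
 Several ingredients are borrowed. The relation between polyhedral effective cones and
 reducible fibers (Lemma~\ref{l:curve}) is known; see \cite{FPP} and the references
 given there. Cox rings of generic fibers were studied by Laface and Ugaglia \cite{LU}.
 Counting singular points to bound the reducible members of a pencil is a classical
 method, used for line arrangements by Libgober and Yuzvinsky \cite{LY}, and
 Lemma~\ref{l:reduced} is the usual argument for the finiteness of the Gauss map of a
 smooth hypersurface. Proposition~\ref{p:surface} is an analogue of a theorem of
 Beauville and Voisin on K3 surfaces \cite{BV}, and Lemma~\ref{l:nori} is a standard
 application of Nori's connectivity theorem \cite{Nor}.
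\end{remark}

We do not have a characterization of the Mori dream spaces which contain a Mori dream
hypersurface. The first cases which our results leave undecided are the products
$S\times\PP^m$ with $S$ a del Pezzo surface of degree $5$, $6$ or $7$.

\section{Generic fibers of a Mori dream space} \label{s:fibers}

We first recall the form of the Lefschetz theorem that we need. We then describe the
restrictions which finite generation places on generic fibers of dimension one and two.
Theorem~\ref{t:GL} and Lemma~\ref{l:curve} hold over any algebraically closed field.

\begin{thm}[Grothendieck] \label{t:GL}
 Let $Y$ be an ample effective divisor on a smooth projective variety $X$ of dimension
 $\ge 4$. Suppose that the characteristic is zero or that $X$ is toric. Then restriction
 gives isomorphisms $\Pic(X)\cong\Pic(Y)$ and $\NQ{X}\cong\NQ{Y}$.
\end{thm}

\begin{proof}
 Kodaira vanishing holds on $X$, so $H^i(Y,\OO_Y(-kY))=0$ for $i=1,2$ and $k\ge 1$. The
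 first isomorphism is then \cite[Expos\'e~XII, Corollaire~3.6]{SGA2}. The map on numerical
 classes is injective by the Hodge index theorem.
\end{proof}

\begin{notation}
 Given a surjective morphism $Y\to B$, we call a prime divisor of $Y$ \emph{horizontal}
 if it dominates $B$, and \emph{vertical} otherwise.
\end{notation}

\begin{lemma} \label{l:curve}
 Let $Y\to B$ be a surjective morphism of projective varieties whose generic fiber
 $Y_\eta$ is a curve. Suppose that $Y$ is normal and\/ $\QQ$-factorial, and that
 $\Eff(Y)$ is finitely generated. Then every divisor $D$ of degree zero on $Y_\eta$ is
 numerically a linear combination of vertical prime divisors.
\end{lemma}

\begin{proof}
 Let $W\subset\NR{Y}$ be the span of the vertical prime divisors, and let $\mathcal{E}$ be
 the image of $\Eff(Y)$ in $\NR{Y}/W$. The cone $\mathcal{E}$ is generated by finitely
 many horizontal prime divisors, each of positive degree on $Y_\eta$. Hence it is closed,
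 and its only element of degree zero is $0$.

 Let $H$ be ample on $Y$. For rational $\varepsilon>0$, the divisor $D+\varepsilon H$ has
 positive degree on $Y_\eta$, so some multiple of it has a section there. It is therefore
 $\QQ$-linearly equivalent to an effective divisor plus a combination of vertical ones,
 and its image lies in $\mathcal{E}$. Letting $\varepsilon\to 0$, we find that the image
 of $D$ lies in $\mathcal{E}$. Thus $D\in W$.
\end{proof}

\begin{lemma} \label{l:generic}
 Let $\varphi\colon Z\to B$ be a surjective morphism from a Mori dream space to a
 projective variety, and let $\Sigma$ be its generic fiber, a variety over $K=\CC(B)$.
 Then $\Sigma$ is normal and $\QQ$-factorial, $\Eff(\Sigma)$ is finitely generated, and
 every nef line bundle on $\Sigma$ is semiample.
\end{lemma}

\begin{proof}
 The local rings of $\Sigma$ are local rings of $Z$, and every prime divisor of $\Sigma$ is
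 the restriction of one of $Z$. This gives all but the last assertion.

 Let $N$ be nef on $\Sigma$. Let $H$ be ample on $Z$, and let $M$ be the pullback of an
 ample line bundle on $B$. After passing to multiples, we may assume that $N$ extends to
 $Z$, and that $N$, $H$, $M$ lie in the lattice which grades a Cox ring $R$ of $Z$. Give
 variables $t_1,t_2,t_3$ the degrees $-N,-H,-M$. Then \[
  \bigoplus_{a,b,c\ge 0}H^0(Z,aN+bH+cM) \]
 is the degree zero part of $R[t_1,t_2,t_3]$, so it is finitely generated. The sheaf
 $\varphi_*\OO_Z(aN+bH+cM)$ is globally generated for $c\gg 0$, and $M$ is trivial on
 $\Sigma$. It follows that $\bigoplus_{a,b\ge 0}H^0(\Sigma,aN+bH)$ is generated over $K$
 by finitely many homogeneous elements.

 Fix $x\in\Sigma$. The degrees of the generators which do not vanish at $x$ span a closed
 rational cone in $\mathbb{R}^2$. This cone contains $(a,1)$ for all $a\ge 0$, because
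 $aN+H$ is ample on $\Sigma$. So it contains $(1,0)$, which means that a positive multiple
 of $N$ has a section not vanishing at $x$.
\end{proof}

\begin{prop} \label{p:surface}
 In Lemma~\ref{l:generic}, suppose that $\Sigma$ is a surface. Then all products of two
 divisor classes lie on one line in $\CH_0(\Sigma)_\QQ$.
\end{prop}

\begin{proof}
 A numerically trivial line bundle on $\Sigma$ is semiample, hence torsion. The product
 of divisors is therefore a symmetric bilinear map \[
  \beta\colon\NQ{\Sigma}\times\NQ{\Sigma}\to\CH_0(\Sigma)_\QQ. \]
 Choose integral curves $\Gamma_1,\ldots,\Gamma_l$, one on each extremal ray of the
 pointed polyhedral cone $\Eff(\Sigma)$. The nef cone is its dual, so each hyperplane
 $\Gamma_i^\perp$ is spanned by nef line bundles. Such a line bundle $N$ is semiample of
 degree zero on $\Gamma_i$, hence torsion on $\Gamma_i$, and so $\beta(N,\Gamma_i)=0$.
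 Consequently there is a class $z_i\in\CH_0(\Sigma)_\QQ$ such that \[
  \beta(D,\Gamma_i)=(D\cdot\Gamma_i)\,z_i\quad\text{for all $D$.} \]
 If two distinct curves $\Gamma_i$ and $\Gamma_j$ meet, then $\Gamma_i\cdot\Gamma_j>0$, and
 the symmetry of $\beta$ gives $z_i=z_j$. An ample class is a combination of all the
 $\Gamma_i$ with positive coefficients, so their union is connected. Hence all the $z_i$
 are equal. Since the $\Gamma_i$ span $\NQ{\Sigma}$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{t:toric} and Proposition~\ref{p:sharp}} \label{s:toric}

\begin{notation}
 Let $X=S(A_1,A_2)$, with projection $\pi\colon X\to B$. Let $p_1,\ldots,p_k$ be the fixed
 points of $S$ in cyclic order, where $k=\rho(S)+2$ and indices are taken modulo $k$. Let
 $\Gamma_i$ be the invariant curve joining $p_i$ and $p_{i+1}$. The point $p_i$ gives a
 section $\sigma_i$ of $\pi$. The curve $\Gamma_i$ gives a divisor $G_i\subset X$, which is
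 a $\PP^1$-bundle over $B$ containing the disjoint sections $\sigma_i$ and $\sigma_{i+1}$.

 Put $U=\NQ{B}$. For $D\in\NQ{X}$ we write $D_i:=\sigma_i^*D\in U$, and we write $D|_S$
 for the restriction of $D$ to a fiber. Let $M$ be the character lattice of $T$, and let
 $\tau\colon M_\QQ\to U$ send a character to the line bundle associated with it by $P$.
 Condition~\eqref{e:*} says that $\tau$ is injective and that its image contains no ample
 class. Finally, let $u_i\in M$ be the weight of the tangent line to $\Gamma_i$ at $p_i$.
 The normal bundle of $\sigma_i$ in $G_i$ has class $\tau(u_i)$.
\end{notation}

\begin{lemma} \label{l:edge}
 For all $D,L\in\NQ{X}$ we have the following identities in $U$:
 \begin{align}
  D_i-D_{i+1}&=(D\cdot\Gamma_i)\,\tau(u_i), \label{e:edge}\\
  \pi_*(D\cdot L\cdot G_i)&=(D\cdot\Gamma_i)\,L_i+(L\cdot\Gamma_i)\,D_{i+1}. \label{e:push}
 \end{align}
\end{lemma}

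\begin{proof}
 A divisor class on $G_i$ is determined by its degree on a fiber and its restriction to
 one section. Since $\sigma_i$ and $\sigma_{i+1}$ are disjoint, we get \[
  D|_{G_i}=\pi^*D_{i+1}+(D\cdot\Gamma_i)\,\sigma_i,\qquad
  L|_{G_i}=\pi^*L_i+(L\cdot\Gamma_i)\,\sigma_{i+1}. \]
 Restricting the first equation to $\sigma_i$ gives \eqref{e:edge}. Multiplying the two
 equations and pushing forward gives \eqref{e:push}.
\end{proof}

\begin{lemma} \label{l:three}
 If \eqref{e:*} holds and $L$ is ample, then any three of $L_1,\ldots,L_k$ are linearly
 independent.
\end{lemma}

\begin{proof}
 Up to a common sign, the vectors $(L\cdot\Gamma_i)u_i$ are the successive edges of the
 polygon of the ample class $L|_S$, which is a convex polygon with exactly $k$ vertices.
 By \eqref{e:edge} and the injectivity of $\tau$, the points $L_i$ are the vertices of a
 copy of this polygon in the affine plane $L_1+\tau(M_\QQ)$. Thus no three of them are
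 collinear. This plane does not pass through the origin, because $L_1$ is ample.
\end{proof}

\begin{prop} \label{p:key}
 Suppose that \eqref{e:*} holds and $\rho(S)\ge 3$. Let $D,L\in\NQ{X}$ with $L$ ample. If
 there is a class $\delta\in U$ such that $\pi_*(D\cdot L\cdot G_i)\in\QQ\delta$ for all
 $i$, then $D|_S=0$.
\end{prop}

\begin{proof}
 We use a bar to denote images in $\bar U=U/\QQ\delta$. By \eqref{e:push},
 \begin{equation} \label{e:linear}
  (D\cdot\Gamma_i)\,\bar L_i+(L\cdot\Gamma_i)\,\bar D_{i+1}=0\quad\text{for all $i$.}
 \end{equation}
 Multiply this by the image of $\tau(u_i)$ in the polynomial ring $\Sym\bar U$. (The
 product is formal, and is not the intersection product of $B$.) By \eqref{e:edge} we
 obtain \[
  0=(\bar D_i-\bar D_{i+1})\bar L_i+(\bar L_i-\bar L_{i+1})\bar D_{i+1}
   =\bar D_i\bar L_i-\bar D_{i+1}\bar L_{i+1}. \]
 So the quadratic form $q=\bar D_i\bar L_i$ does not depend on $i$.

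 Suppose that $q\ne 0$. Then each $\bar L_i$ is a linear factor of $q$, and there are at
 most two such factors up to scalars. Since $k\ge 5$, three of the $\bar L_i$ are
 proportional. The corresponding three $L_i$ lie in a subspace of $U$ of dimension $\le 2$,
 contrary to Lemma~\ref{l:three}.

 Hence $q=0$. By Lemma~\ref{l:three} at most one $\bar L_i$ vanishes, so after a cyclic
 renumbering $\bar L_2,\ldots,\bar L_k$ are nonzero. Then $\bar D_2=\cdots=\bar D_k=0$, and
 \eqref{e:linear} gives $D\cdot\Gamma_i=0$ for $2\le i\le k-1$. These curves generate
 $\Pic(S)$, since their complement is the affine plane around $p_1$. Therefore $D|_S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:toric}]
 Let $L$ be the class of $Y$. As $L$ is ample, $Y$ maps onto $B$ and its generic fiber is a
 curve. We identify $\NQ{Y}$ with $\NQ{X}$ by Theorem~\ref{t:GL}.

 Let $V\subset Y$ be a vertical prime divisor. It is $\QQ$-Cartier, so by
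 Theorem~\ref{t:GL} we have $V\sim_\QQ D|_Y$ for a $\QQ$-divisor $D$ on $X$. Thus
 $[V]=D\cdot L$ in the rational Chow ring of $X$, and
 $\pi_*(D\cdot L\cdot G_i)=\pi_*(G_i\cdot[V])$ is represented by a divisor supported on the
 irreducible closed set $\pi(V)\subsetneq B$. It is a multiple of $\pi(V)$ if this set is a
 divisor, and it is zero otherwise. Proposition~\ref{p:key} shows that $D|_S=0$. So all
 vertical prime divisors of $Y$ lie in the kernel of the restriction map
 $\NQ{X}\to\NQ{S}$.

 This map is surjective, since $G_i|_S=\Gamma_i$. Hence there is a class $D'$ with
 $D'|_S\ne 0$ and $D'|_S\cdot L|_S=0$. It has degree zero on the generic fiber of $Y\to B$,
 but it is not a combination of vertical prime divisors. By Lemma~\ref{l:curve}, the cone
 $\Eff(Y)$ is not finitely generated.
\end{proof}

When $B$ is toric, each invariant curve of $X$ lies in a fiber or in one of the sections
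$\sigma_i$. Hence a class $D$ is ample if and only if $D|_S$ and all the $D_i$ are ample. We
use this in the next two proofs.

\begin{proof}[Proof of Corollary~\ref{c:toric}]
 Let $S$ be the toric del Pezzo surface of degree $6$, so that $\rho(S)=4$. For $n=4$, take
 $B=S$, and let $A_1,A_2$ be two disjoint $(-1)$-curves. Their span is negative definite,
 so \eqref{e:*} holds and Theorem~\ref{t:toric} applies.

 For $n\ge 5$, take $B=\PP^1\times\PP^1\times\PP^{n-4}$, $A_1=\OO(1,0,0)$ and
 $A_2=\OO(0,1,0)$. Again \eqref{e:*} holds. Identify $T$ with $\mathbb{G}_m^2$ by means of
 two adjacent ray generators $v_1,v_2$ of the fan of $S$. If $w_i$ is the sum of the two
 tangent weights at $p_i$, then \[
  \sigma_i^*(-K_X)=-K_B+\tau(w_i)
   =\OO\bigl(2+\langle w_i,v_1\rangle,\ 2+\langle w_i,v_2\rangle,\ n-3\bigr). \]
 The $w_i$ are the vertices of the anticanonical hexagon of $S$, which is defined by
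 $|\langle w,v\rangle|\le 1$ for all ray generators $v$. So these classes are ample, and
 $X$ is Fano.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
 We can find an ample divisor $C$ on $S$, an invariant curve $\Gamma_j$, and a rational
 number $0\le c<1$ such that $-(K_S+C+c\Gamma_j)$ is ample. On $\PP^2$, let $C$ be a line
 and $c=0$. On a Hirzebruch surface with fiber $f$, let $\Gamma_j$ be a section with
 $\Gamma_j^2=-a\le 0$, and let $C=\Gamma_j+(a+1)f$. The divisor in question is then
 $(1-c)\Gamma_j+f$, which is ample for $c$ close to $1$.

 In case~(a), extend $C$ to an integral combination of the $G_i$, and add a multiple of
 $\pi^*\OO(1,1,1)$ to get an ample divisor $L$. These choices can be made independently of
 $m$. Since $K_X=\pi^*K_B-\sum G_i$, the restriction of $-(K_X+L+cG_j)$ to each $\sigma_i$
 differs from $\OO(m+1,m+1,m+1)$ by a tridegree which does not depend on $m$. So
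 $-(K_X+L+cG_j)$ is ample for $m\gg 0$. In case~(b), it is ample for
 $L=C\boxtimes\OO(1)$.

 In both cases $L$ is very ample, and a general $Y\in|L|$ is smooth and transverse to
 $G_j$. By adjunction $(Y,cG_j|_Y)$ is a klt log Fano pair, so $Y$ is a Mori dream space
 by \cite[Corollary~1.3.2]{BCHM}.
\end{proof}

\section{Proof of Theorem~\ref{t:product}} \label{s:product}

Let $\pi\colon Y\to B$ be the projection. By Theorem~\ref{t:GL} we have
$\Pic(Y)=\Pic(S)\oplus\Pic(B)$. We write the class of $Y$ as $C+E$, and the class of a
prime divisor $V\subset Y$ as $D_V+A_V$, where $C,D_V\in\Pic(S)$ and $E,A_V\in\Pic(B)$. If
$V$ is vertical, then $D_V\cdot C=0$. The general fiber of $\pi$ is a smooth connected
curve, so the divisors $\Delta_j$ are indeed finite in number.

\begin{lemma} \label{l:reduced}
 The fiber of $\pi$ over a general point of any prime divisor $\Delta\subset B$ is a
 reduced curve.
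\end{lemma}

\begin{proof}
 It is a curve because $Y$ does not contain $S\times\Delta$. In characteristic zero it now
 suffices to show that a prime divisor $V$ dominating $\Delta$ has multiplicity one in
 $\pi^*\Delta$. Let $h$ be a local equation of $\Delta$ at a general point $b$. If $\pi^*h$
 vanished to order $\ge 2$ along $V$, then the nonzero covector $dh(b)$ would annihilate
 the tangent space of $Y$ at every point of the complete curve $V\cap\pi^{-1}(b)$. It would
 thus trivialize the conormal bundle of $Y$ on this curve, which is impossible since $Y$
 is ample.
\end{proof}

\begin{lemma} \label{l:kunneth}
 If\/ $V$ is vertical and $D_V\not\equiv 0$, then $H^0(B,A_V-E)\ne 0$.
\end{lemma}

\begin{proof}
 Since $D_V\cdot C=0$, neither $D_V$ nor $D_V-C$ has a section on $S$. So the section of
 $\OO_Y(V)$ defining $V$ does not extend to $S\times B$. It therefore has a nonzero image
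 in \[
  H^1(S\times B,\,D_V+A_V-Y)=H^1(S,D_V-C)\otimes H^0(B,A_V-E). \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:product}]
 Let $R\subset B$ be a general complete intersection curve of very ample divisors, and put
 $e=E\cdot R>0$. By Bertini's theorem, $Y_R=Y\cap(S\times R)$ is a smooth surface. The
 curve $R$ meets the discriminant of $\pi$ only at general points of its divisorial
 components, and it does so transversally. By Lemma~\ref{l:reduced}, all fibers of
 $Y_R\to R$ are reduced curves in $|C|$. For vertical prime divisors $V$ and $V'$,
 computing $(D_V+A_V)(D_{V'}+A_{V'})(C+E)$ on $S\times R$ gives
 \begin{equation} \label{e:VV}
  V|_{Y_R}\cdot V'|_{Y_R}=e\,(D_V\cdot D_{V'}).
 \end{equation}

 (a) We first count the singular points of the fibers of $Y_R\to R$. Let $J$ be the bundle
 of $1$-jets of $\OO_S(C)$, an extension of $\OO_S(C)$ by $\Omega_S(C)$. The $1$-jet along
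 $S$ of the equation of $Y_R$ is a section of the rank three bundle $J\boxtimes E|_R$ on
 $S\times R$, and it vanishes exactly at these singular points. Near such a point the
 smooth surface $Y_R$ is a graph $t=\phi(x,y)$ over $S$. The zero scheme is defined there
 by $(t-\phi,\phi_x,\phi_y)$, so its length is the Milnor number $\mu$ of the fiber. Hence
 \begin{equation} \label{e:milnor}
  \sum\mu=c_3(J\boxtimes E|_R)=e\,c_2(J)=e\bigl(3C^2+2K_S\cdot C+c_2(S)\bigr).
 \end{equation}

 Now fix $\Delta=\Delta_j$, and put $r=r_j$ and $N=\Delta\cdot R$. We claim that the fibers
 over $\Delta\cap R$ contribute at least $reC^2/2$ to this sum. Adding over $j$ will then
 prove~(a).

 Let $V_1,\ldots,V_r$ be the prime divisors dominating $\Delta$, and write \[
  D_i=D_{V_i},\qquad \alpha_i=A_{V_i}\cdot R,\qquad n_{il}=V_i|_{Y_R}\cdot V_l|_{Y_R}. \]
 The divisor $V_i|_{Y_R}$ consists of $N$ general fibers of $V_i\to\Delta$. By generic
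 flatness they all have the same numerical class $C_i$ in $S$, and $\sum_iC_i\equiv C$.
 Pushing $V_i|_{Y_R}=(D_i+A_{V_i})(C+E)$ forward from $S\times R$ to $S$, we find
 \begin{equation} \label{e:Ci}
  NC_i\equiv eD_i+\alpha_iC.
 \end{equation}
 Intersecting with $C$ and summing over $i$ gives $N=\alpha_1+\cdots+\alpha_r$.

 Let $i\ne l$. The fibers of $V_i$ and $V_l$ over a point of $\Delta\cap R$ have no common
 component. Their intersection number is the length of their intersection scheme, whether
 it is computed on $Y_R$ or on $S$. Thus $n_{il}=N(C_i\cdot C_l)$. By \eqref{e:Ci} and
 \eqref{e:VV}, \[
  Nn_{il}=e^2(D_i\cdot D_l)+\alpha_i\alpha_lC^2=e\,n_{il}+\alpha_i\alpha_lC^2, \]
 that is,
 \begin{equation} \label{e:nil}
  (N-e)\,n_{il}=\alpha_i\alpha_lC^2.
 \end{equation}

 The fibers of $Y_R\to R$ are connected, being ample curves on $S$. Hence
 $eD_i^2=n_{ii}=-\sum_{l\ne i}n_{il}<0$, and $D_i\not\equiv 0$. Lemma~\ref{l:kunneth} now
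 gives $\alpha_i\ge e$ for every $i$. As $r\ge 2$, we have $e\le\alpha_i\le N-e$, and
 therefore $\alpha_i(N-\alpha_i)\ge e(N-e)$. From \eqref{e:nil} we conclude that \[
  \sum_{i<l}n_{il}=\frac{C^2}{2(N-e)}\sum_{i=1}^r\alpha_i(N-\alpha_i)\ge\frac{reC^2}{2}. \]

 Finally, consider a reduced plane curve singularity with $b$ branches and delta invariant
 $\delta$. The sum of the pairwise intersection numbers of the branches lies between $b-1$
 and $\delta$. Since $\mu=2\delta-b+1$ \cite[Theorem~10.5]{Mil}, this sum is at most $\mu$.
 So the fibers over $\Delta\cap R$ contribute at least $\sum_{i<l}n_{il}$ to
 \eqref{e:milnor}, and the claim follows.

 (b) If $\pi(V)$ has codimension $\ge 2$, then $V$ misses $Y_R$. In this case $D_V^2=0$ by
 \eqref{e:VV}, so $D_V\equiv 0$ by the Hodge index theorem. For any prime divisor
 $\Delta\subset B$, the class of $\pi^*\Delta$ has trivial component in $\Pic(S)$. It follows
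 that $\sum D_V\equiv 0$, where $V$ runs over the prime divisors dominating $\Delta$. Hence
 the classes $D_V$ of all vertical prime divisors span a subspace of $\NQ{S}$ of dimension
 at most $\sum_j(r_j-1)$. If $\Eff(Y)$ is finitely generated, then by Lemma~\ref{l:curve}
 this subspace is $C^\perp$, which has dimension $\rho(S)-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:product}]
 (a) Suppose that a smooth ample divisor $Y$ is a Mori dream space, and put
 $\kappa=-K_S\cdot C$. By Theorem~\ref{t:product} we have $s\ge 1$ and
 \begin{equation} \label{e:bound}
  (\rho(S)+s-7)\,C^2\le 2c_2(S)-4\kappa.
 \end{equation}
 The left side is nonnegative. If $S$ is toric, then $-K_S$ is a sum of $c_2(S)$ curves, so
 $\kappa\ge c_2(S)$ and the right side is negative. This is a contradiction.

 Let $S$ be a del Pezzo surface of degree $d\le 4$, so that $\rho(S)=10-d$ and
 $c_2(S)=12-d$. The cone of curves of $S$ is generated by $(-1)$-curves, so $K_S+C$ is nef.
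 Intersecting it with $C$ and with $-K_S$ gives $C^2\ge\kappa\ge d$. Hence \eqref{e:bound}
 implies
 \begin{equation} \label{e:dP}
  (7-d)\kappa+s\kappa\le 24-2d.
 \end{equation}
 A curve in $|C|$ has at most $\kappa$ components, so $r_j\le\kappa$, and
 Theorem~\ref{t:product}~(b) gives $s(\kappa-1)\ge 9-d$. In particular $\kappa\ge 2$.

 If $\kappa=2$, then $d\le 2$ and $s\ge 9-d$. The left side of \eqref{e:dP} is then at least
 $32-4d>24-2d$. If $\kappa\ge 3$, we use $s\kappa\ge 10-d$ to deduce from \eqref{e:dP} that
 $(7-d)\kappa\le 14-d$. This fails for $d\le 3$ because $\kappa\ge 3$, and for $d=4$ because
 $\kappa\ge 4$.

 (b) By a theorem of Casagrande \cite[Theorem~1.1]{Cas}, a smooth Fano fourfold with
 $\rho>9$ is a product of two del Pezzo surfaces. If $\rho(X)\ge 11$, then one factor has
 Picard number $\ge 6$, and (a) applies.
\end{proof}

\section{Proof of Theorem~\ref{t:chow}} \label{s:chow}

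Let $H_1$ and $H_2$ be the two hyperplane classes of $\PP^2\times\PP^2$. They form a basis
of $\Pic(F)$.

\begin{lemma} \label{l:nori}
 The classes $H_1^2H_2$ and $H_1H_2^2$ are linearly independent in $\CH_0(F)_\QQ$.
\end{lemma}

\begin{proof}
 Both have degree $d$ on $F$, so we must show that $z=H_1^2H_2-H_1H_2^2$ is not torsion on
 $F$. Let $\mathcal{F}\to\mathcal{U}$ be the family of all smooth hypersurfaces of bidegree
 $(d,d)$. The set of fibers on which $z$ is torsion is a countable union of closed subsets
 of $\mathcal{U}$. If it is all of $\mathcal{U}$, then $z$ is torsion on the total space
 $\mathcal{F}'$ over some dense open subset $\mathcal{U}'\subset\mathcal{U}$ (see
 \cite[\S 3.1]{Voi} for both facts).

 For $d\gg 0$, Nori's theorem \cite[Theorem~4]{Nor} says that the restriction map \[
  H^6(\PP^2\times\PP^2\times\mathcal{U}',\QQ)\to H^6(\mathcal{F}',\QQ) \]
 is injective for every such $\mathcal{U}'$. Since $z\ne 0$ in $H^6(\PP^2\times\PP^2,\QQ)$,
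 it is not torsion on $\mathcal{F}'$. So it is not torsion on a very general fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chow}]
 Let $Y\subset F\times B$ be a prime divisor dominating $B$, and suppose that $Z\to Y$ is
 surjective and generically finite, with $Z$ a Mori dream space. Put $K=\CC(B)$. Since
 $\Pic(F\times B)=\Pic(F)\oplus\Pic(B)$, the generic fiber $Y_K\subset F_K$ has class
 $C=aH_1+bH_2$ for some integers $(a,b)\ne(0,0)$.

 The generic fiber $\Sigma$ of $Z\to B$ is a surface, and the induced morphism
 $g\colon\Sigma\to F_K$ sends $[\Sigma]$ to a positive multiple of $C$. Apply
 Proposition~\ref{p:surface} to the products of $g^*H_1$ and $g^*H_2$. By the projection
 formula, the three classes \[
  C\cdot H_1^2=b\,H_1^2H_2,\qquad C\cdot H_1H_2=a\,H_1^2H_2+b\,H_1H_2^2,\qquad
  C\cdot H_2^2=a\,H_1H_2^2 \]
 lie on one line in $\CH_0(F_K)_\QQ$. As $(a,b)\ne(0,0)$, their span contains both
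 $H_1^2H_2$ and $H_1H_2^2$, which are therefore linearly dependent over $\QQ$. This relation
 spreads out over a dense open subset of $B$. Restricting it to a closed point gives the
 same relation in $\CH_0(F)_\QQ$, contrary to Lemma~\ref{l:nori}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:none}]
 Write $n=3l+\epsilon$ with $l\ge 1$ and $\epsilon\in\{0,1,2\}$. According to the value of
 $\epsilon$, let $B_0$ be a point, the line $\PP^1$, or a very general quintic surface in
 $\PP^3$. Such a quintic has Picard group $\ZZ$ by the Noether--Lefschetz theorem, and it
 contains no rational curve \cite{Cle}. Put $X=F^l\times B_0$. Each factor is a Mori dream
 space, and the Cox ring of $X$ is the tensor product of their Cox rings. So $X$ is a Mori
 dream space.

 Let $Y\subset X$ be a prime divisor which is the image of a Mori dream space $Z$ under a
 generically finite morphism. By Theorem~\ref{t:chow}, $Y$ is vertical for each of the $l$
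 projections which forget one copy of $F$. Hence $Y=F^l\times Y_0$ for a prime divisor
 $Y_0\subset B_0$. For $\epsilon=0$ there is no such divisor. For $\epsilon=2$, the variety
 $Z$ would map onto the normalization of $Y_0$, a curve of positive genus. The pullback of
 a nontorsion line bundle of degree zero would then contradict $\PicQ{Z}=\NQ{Z}$. For
 $\epsilon=1$ we get $Y\cong F^l$ and $\rho(Y)=\rho(X)-1$, so $Y$ does not satisfy
 condition~(ii) of Definition~\ref{d:1}.
\end{proof}

\end{document}
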